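# An elementary proof of the commutator Hölder inequality for normal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksandrov and Peller estimated $\|f(M)R-Rf(N)\|$, for normal operators $M,N$, in terms of $\|MR-RN\|$ and the modulus of continuity of $f$. We give a one-page proof that uses only the spectral theorem and a partition into dyadic squares. It also gives a stronger inequality, which they left open: the Hölder constant drops from $O((1-\alpha)^{-2})$ to $O((1-\alpha)^{-1})$. A separate matrix construction shows that the new bound is optimal, up to an absolute constant, for every modulus of continuity.

## 1. Introduction

A *modulus of continuity* is a continuous, nondecreasing, subadditive function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. In particular, $\omega(nt)\le n\omega(t)$ for positive integers $n$. Put
$$
\omega_*(\delta)=\int_1^\infty\frac{\omega(\delta t)}{t^2}\,dt,
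\qquad
\omega_{**}(\delta)=(\omega_*)_*(\delta)=\int_1^\infty\frac{\omega(\delta t)\log t}{t^2}\,dt .
$$
Then $\omega\le\omega_*\le\omega_{**}$. We say that $f$ *has modulus* $\omega$ if $|f(z)-f(w)|\le\omega(|z-w|)$ on its domain.

Normal operators may be unbounded. As in [1], for bounded $R$ the inequality $\|MR-RN\|\le\delta$ means that $R(\operatorname{dom}N)\subset\operatorname{dom}M$ and $\|MRu-RNu\|\le\delta\|u\|$ for all $u\in\operatorname{dom}N$. An infinite upper bound asserts nothing.

### Previous results

The main theorem of Aleksandrov and Peller [1, Theorems 6.9, 6.11 and 6.13] is as follows. Let $M,N$ be normal, and let $f$ have modulus $\omega$ on a closed set containing their spectra. If $\|R\|\le1$ and $\|MR-RN\|\le\delta$, then
$$
\|f(M)R-Rf(N)\|\le C\,\omega_{**}(\delta), \tag{1}
$$
where $C$ is an absolute constant. In particular, for $0<\alpha<1$ and every bounded $R$,
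$$
\|f(M)R-Rf(N)\|\le \frac{C}{(1-\alpha)^2}\,\|f\|_{\Lambda_\alpha}\|MR-RN\|^\alpha\|R\|^{1-\alpha}, \tag{2}
$$
where $\|f\|_{\Lambda_\alpha}=\sup_{z\ne w}|f(z)-f(w)|/|z-w|^\alpha$. They left open whether $\omega_{**}$ can be replaced by $\omega_*$, and $(1-\alpha)^{-2}$ by $(1-\alpha)^{-1}$. Their survey [4] also records the theorem. I know of no proof in the literature other than the one in [1].

The bound $C\omega_*(\delta)$ was known for self-adjoint operators [2]. Nikol'skaya and Farforovskaya [10] treated that case by a different Schur multiplier method, with a Hölder constant of order $(1-\alpha)^{-2}$. For normal operators, Aleksandrov, Peller, Potapov and Sukochev [5] obtained $C\omega_*(\delta)$ under the additional hypothesis $\|M^*R-RN^*\|\le\delta$. This is a real restriction, since $\|M^*R-RN^*\|$ is not bounded by a constant multiple of $\|MR-RN\|$ [8].

For lower bounds, [3] constructs a bounded Lipschitz function whose operator modulus of continuity is at least $c\delta\sqrt{\log(2/\delta)}$ for $\delta\le1$. That paper leaves the sharpness of $\omega_*$ open. The example shows that the Hölder constant is at least $c(1-\alpha)^{-1/2}$ [1, Theorem 7.1].

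### What is new

**Theorem 1.** *Let $M$ and $N$ be normal operators on Hilbert spaces $H_1$ and $H_2$, and let $f:\sigma(M)\cup\sigma(N)\to\mathbb C$ have modulus $\omega$. If $R:H_2\to H_1$ satisfies $\|R\|\le1$ and $\|MR-RN\|\le\delta$, then*
$$
\|f(M)R-Rf(N)\|\le1000\,\omega_*(\delta).
$$

Since $\omega_*\le\omega_{**}$, this contains (1). For $\omega(t)=t^\alpha$ we have $\omega_*(\delta)=\delta^\alpha/(1-\alpha)$. Normalizing $f$ and $R$ therefore gives the following improvement of (2):
$$
\|f(M)R-Rf(N)\|\le \frac{1000}{1-\alpha}\,\|f\|_{\Lambda_\alpha}\|MR-RN\|^\alpha\|R\|^{1-\alpha}. \tag{3}
$$
For $\omega(t)=\min(t,d)$ and $0<\delta\le d$ we have $\omega_*(\delta)=\delta(1+\log(d/\delta))$. So the squared logarithm in the estimate for bounded Lipschitz functions [1, Corollary 6.12] becomes a single logarithm.

The main contribution is the proof. The argument in [1] uses:

- double operator integrals and Schur multipliers;
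- a representation theorem for band-limited functions of two variables [5, Theorem 5.1];
- $L^1$ estimates of Fourier transforms, one of them through Bessel functions;
- approximation of $f$ by band-limited functions;
- a reduction to operators with spectrum in a lattice.

None of these is needed here, nor is any result on self-adjoint or operator Lipschitz functions. In [1], $f$ is split by frequency, and each piece pays a logarithm for passing from $MR-RN$ to $M^*R-RN^*$. We leave $f$ intact and split $R$ into spectral blocks, so the adjoints never appear.

The following supplement is independent of the proof of Theorem 1. For $f:\mathbb R\to\mathbb R$, let $\Omega_f(\delta)$ be the supremum of $\|f(A)-f(B)\|$ over real symmetric matrices $A,B$ of any size with $\|A-B\|\le\delta$.

**Theorem 2.** *For every modulus of continuity $\omega$ there is a function $f:\mathbb R\to\mathbb R$ with modulus $\omega$ such that $\Omega_f(\delta)\ge\omega_*(\delta)/8000$ for all $\delta>0$.*

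Thus Theorem 1 and (3) are optimal up to absolute constants, even when $M,N$ are self-adjoint and $R=I$. This answers the sharpness question of [3] and closes the gap between $(1-\alpha)^{-1/2}$ and $(1-\alpha)^{-1}$ in [1, §7].

**Sources of the ideas.** The partition in Step 1 below is a Whitney decomposition [11] relative to the diagonal, in the form used for the interaction lists of the fast multipole method [7]. Neighbouring squares at a single scale appear in [1, Lemma 6.3]. Inequality (5) is the simplest of the standard estimates for the Sylvester equation; see [6]. Everything we use from these sources is proved below.

## 2. Proof of Theorem 1

We may assume that $\omega_*$ is finite. The case $\delta=0$ follows from the case $\delta>0$ by dominated convergence. Replacing $M,N,f,\omega$ by $M/\delta$, $N/\delta$, $f(\delta\,\cdot)$, $\omega(\delta\,\cdot)$, we may take $\delta=1$.

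Let $E$ and $F$ be the spectral measures of $M$ and $N$. In Steps 1–3 we assume that $M$ and $N$ are bounded. Put
$$
K=MR-RN,\qquad T=f(M)R-Rf(N).
$$
For an operator $X:H_2\to H_1$ and Borel sets $P,Q\subset\mathbb C$, write $X_{PQ}=E(P)XF(Q)$.

**Step 1: a partition.** For each $s=1,2,4,\dots$, tile the plane by the dyadic squares $[as,(a+1)s)\times[bs,(b+1)s)$, with $a,b\in\mathbb Z$. The *parent* of a square is the square of twice its side that contains it. Two squares of the same side are *neighbours* if their closures meet. Each square has 9 neighbours, including itself.

Call an ordered pair $(P,Q)$ of squares of the same side $s$

- *near* if $s=1$ and $P,Q$ are neighbours;
- *far* if $P,Q$ are not neighbours but their parents are.

The sets $P\times Q$, over all near and far pairs, partition $\mathbb C\times\mathbb C$. Indeed, the squares of side $s$ containing two given points are neighbours for large $s$, and once they are neighbours they remain so as $s$ increases. Either they are neighbours already at $s=1$, or there is exactly one last $s$ at which they are not.

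A given square is the first member of at most 9 near pairs and of $4\cdot9-9=27$ far pairs. The same holds for second members.

**Step 2: one block.** Let $(P,Q)$ be a near or far pair of side $s$. Choose $w\in Q\cap\sigma(N)$; if there is no such point, all the blocks $X_{PQ}$ vanish. Then
$$
T_{PQ}=\big(f(M)-f(w)\big)E(P)\,R_{PQ}-R_{PQ}\,\big(f(N)-f(w)\big)F(Q).
$$
The points of $P$ are within $4\sqrt2\,s<6s$ of $w$, and those of $Q$ are within $2s$. Hence
$$
\|T_{PQ}\|\le\big(\omega(6s)+\omega(2s)\big)\|R_{PQ}\|\le8\,\omega(s)\|R_{PQ}\|. \tag{4}
$$

If the pair is far, the centres $p,q$ of $P,Q$ satisfy $|p-q|\ge2s$. In the identity
$$
K_{PQ}=(p-q)R_{PQ}+(M-p)E(P)\,R_{PQ}-R_{PQ}\,(N-q)F(Q),
$$
both $(M-p)E(P)$ and $(N-q)F(Q)$ have norm at most $s/\sqrt2$. Therefore
$$
1\ge\|K_{PQ}\|\ge(2-\sqrt2)\,s\,\|R_{PQ}\|\ge\tfrac s2\|R_{PQ}\|. \tag{5}
$$
Combining (4) with $\|R\|\le1$ or with (5), we obtain
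$$
\|T_{PQ}\|\le 8\,\omega(1)\ \text{ for near pairs},\qquad
\|T_{PQ}\|\le 16\,\frac{\omega(s)}{s}\ \text{ for far pairs}. \tag{6}
$$

**Step 3: summation.** We have $T=\sum T_{PQ}$, summed over near and far pairs, with finitely many nonzero terms. This holds because only finitely many unit squares meet the spectra, and each product of two unit squares lies in exactly one $P\times Q$.

For unit vectors $u\in H_2$ and $v\in H_1$,
$$
|\langle T_{PQ}u,v\rangle|\le\|T_{PQ}\|\,\|F(Q)u\|\,\|E(P)v\|
\le\|T_{PQ}\|\,\frac{\|F(Q)u\|^2+\|E(P)v\|^2}{2}.
$$
Over the squares of any one side, $\sum_Q\|F(Q)u\|^2=\sum_P\|E(P)v\|^2=1$. So (6) and the counts in Step 1 give
$$
\|T\|\le9\cdot8\,\omega(1)+27\cdot16\sum_{s=1,2,4,\dots}\frac{\omega(s)}s .
$$
Since $\omega(1)\le\omega_*(1)$ and $\omega(s)/s\le2\int_s^{2s}\omega(t)t^{-2}\,dt$, we conclude that
$$
\|T\|\le(72+864)\,\omega_*(1)\le1000\,\omega_*(1).
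$$

**Step 4: unbounded operators.** Put $E_m=E(\{|z|\le m\})$ and $F_n=F(\{|z|\le n\})$. Apply the bounded case to the restrictions of $M$ and $N$ to $E_mH_1$ and $F_nH_2$, and to the contraction $E_mRF_n$ between these spaces. The hypothesis holds because $\|E_m(MR-RN)F_n\|\le1$. For $u\in\operatorname{dom}f(N)$ we get
$$
\|f(M)E_mRF_nu-E_mRf(N)F_nu\|\le1000\,\omega_*(1)\|u\|.
$$
The operator $f(M)E_m$ is bounded, so letting $n\to\infty$ gives
$$
\|f(M)E_mRu-E_mRf(N)u\|\le1000\,\omega_*(1)\|u\|.
$$
In particular $\sup_m\|f(M)E_mRu\|<\infty$, so $Ru\in\operatorname{dom}f(M)$ by the spectral theorem. Letting $m\to\infty$ completes the proof. ∎

## 3. Optimality: proof of Theorem 2

We construct $f$ with modulus $2\omega$ and $\Omega_f\ge\omega_*/4000$. Then $f/2$ is the required function.

**The function.** Let $D$ be the set of finite sums $x=\sum_{k\in\mathbb Z}x_k10^k$ with digits $x_k\in\{0,1,2,3\}$. For $x\in D$ put
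$$
f(x)=\sum_{k:\ x_k\text{ odd}}w_k,\qquad\text{where } w_k=\omega(10^k)-\omega(10^{k-1})\ge0 .
$$
Suppose that $k$ is the highest position at which the digits of $x,y\in D$ differ. Then
$$
\big|x-y-(x_k-y_k)10^k\big|\le\tfrac13\,10^k,
\qquad\text{so}\qquad |x-y|\ge\tfrac23\,10^k. \tag{7}
$$
Thus $|f(x)-f(y)|\le\sum_{j\le k}w_j=\omega(10^k)\le2\omega(|x-y|)$. McShane's formula [9],
$$
f(t)=\inf_{x\in D}\big(f(x)+2\omega(|t-x|)\big),
$$
extends $f$ to $\mathbb R$ with modulus $2\omega$.

We shall prove, using only the values of $f$ on $D$, that
$$
\omega_*(1)\le400\,\Omega_f(1). \tag{8}
$$
This suffices. For $n\in\mathbb Z$, the function $f(10^n\,\cdot)$ on $D$ is the one constructed from $\omega(10^n\,\cdot)$, so (8) also holds with $10^n$ in place of $1$. For $10^n\le\delta\le10^{n+1}$ we then have $\omega_*(\delta)\le10\,\omega_*(10^n)\le4000\,\Omega_f(\delta)$.

**The matrices.** Fix $m\ge1$, and let $D_m$ be the set of integers in $D$ less than $10^m$. Identify $\ell^2(D_m)$ with $(\mathbb C^4)^{\otimes m}$, with the factors corresponding in order to the digits $x_0,\dots,x_{m-1}$. Let $A$ be multiplication by $x$.

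Let $J$ be the $4\times4$ orthogonal projection with all entries $1/4$. With rows and columns indexed by $0,1,2,3$, put
$$
G=\begin{pmatrix}0&1&-1&0\\1&0&0&-1\\-1&0&0&1\\0&-1&1&0\end{pmatrix},
\qquad
K_k=J^{\otimes k}\otimes G\otimes I^{\otimes(m-1-k)},
\qquad
K=\sum_{k=0}^{m-1}K_k .
$$
Since $GJ=JG=0$, the symmetric matrices $K_k$ satisfy $K_jK_k=0$ for $j\ne k$. This is the usual orthogonality of martingale differences. It gives $\|K\|=\|G\|\le2$.

An entry $K_k(x,y)$ is nonzero only if $k$ is the highest position at which $x$ and $y$ differ. In each row of $K_k$, the positive entries sum to $1$ and the negative entries sum to $-1$.

Define $R(x,y)=K(x,y)/(x-y)$ for $x\ne y$, and $R(x,x)=0$. Then $R$ is real and antisymmetric, and $AR-RA=K$. By (7), its absolute row and column sums are at most $\sum_{k\ge0}3\cdot10^{-k}<4$. Hence $\|R\|\le4$.

**A large commutator.** The matrix $T=f(A)R-Rf(A)$ has zero diagonal, and for $x\ne y$,
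$$
T(x,y)=K(x,y)\,\frac{f(x)-f(y)}{x-y}.
$$
Put $W_{-1}=0$ and $W_k=w_0+\dots+w_k=\omega(10^k)-\omega(1/10)$ for $k\ge0$. At a nonzero entry of $K_k$, we use (7) to estimate the contributions of the digits to the difference quotient.

- At a positive entry, $\{x_k,y_k\}$ is $\{0,1\}$ or $\{2,3\}$. Digit $k$ contributes $w_k/|x-y|\ge\frac34\,10^{-k}w_k$.
- At a negative entry, $x_k$ and $y_k$ have the same parity. Digit $k$ contributes $0$.
- In either case, the lower digits together contribute at most $\frac32\,10^{-k}W_{k-1}$ in absolute value.

Every row sum of $T$ is therefore at least
$$
\sum_{k=0}^{m-1}10^{-k}\Big(\tfrac34w_k-3W_{k-1}\Big)
=\sum_{k=0}^{m-1}10^{-k}\Big(\tfrac34W_k-\tfrac{15}4W_{k-1}\Big)
\ge\tfrac38\sum_{k=0}^{m-1}10^{-k}W_k .
$$
Testing on a constant vector gives
$$
\|T\|\ge\tfrac38\sum_{k=0}^{m-1}10^{-k}W_k. \tag{9}
$$

**From commutators to differences.** We use the standard device of conjugating by a unitary group; compare [1, Theorem 3.1]. For real $t$ the matrix $e^{tR}$ is orthogonal, and for every matrix $X$,
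$$
e^{-tR}Xe^{tR}-X=\int_0^te^{-\tau R}(XR-RX)e^{\tau R}\,d\tau. \tag{10}
$$
Put $B=e^{-R/8}Ae^{R/8}$. Taking $X=A$ in (10) gives $\|B-A\|\le\|K\|/8\le1$. Taking $X=T$ gives $\|e^{-tR}Te^{tR}-T\|\le8t\|T\|$ for $t\ge0$. Taking $X=f(A)$ now gives
$$
\Omega_f(1)\ge\|f(B)-f(A)\|
=\Big\|\int_0^{1/8}e^{-tR}Te^{tR}\,dt\Big\|
\ge\|T\|\int_0^{1/8}(1-8t)\,dt=\frac{\|T\|}{16}.
$$
Using (9) and letting $m\to\infty$, we find that $\sum_{k\ge0}10^{-k}W_k\le\frac{128}3\,\Omega_f(1)$.

The $1\times1$ matrices $0$ and $0.11\ldots1$, with more and more digits, show that $\omega(1/10)\le\Omega_f(1)$. Splitting the integral for $\omega_*(1)$ at the powers of $10$, we obtain
$$
\omega_*(1)\le9\sum_{k\ge0}10^{-k}\omega(10^k)
=9\sum_{k\ge0}10^{-k}W_k+10\,\omega(1/10)
\le394\,\Omega_f(1).
$$
This proves (8), including the case $\omega_*(1)=\infty$. ∎
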